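\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cCE}{\mathcal{CE}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\mac}{\mathrm{mac}}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}

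\title[Macroscopic limit of the Becker--D\"oring gradient structure]
{A short proof of the macroscopic limit of the Becker--D\"oring gradient structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short, self-contained proof of Schlichting's theorem on the
convergence of the Becker--D\"oring gradient structure to that of the
Lifshitz--Slyozov--Wagner equation. The proof does not need the restriction
$\alpha\ge 1-3\gamma$ on the rates. One clause of the original statement, the
formula for the limiting monomer concentration, is false for general curves of
finite action, as we show by an example. We prove the formula for solutions and
for well-prepared curves of asymptotically maximal slope. In general, its defect
appears as an additional term in the lower bound for the dissipation. All other
clauses are proved in full.
\end{abstract}

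\maketitle

\section{Introduction}

\subsection{The Becker--D\"oring model}
The Becker--D\"oring equation~\cite{BD} describes clusters that grow and shrink by
one monomer at a time. The density $n_l$ of clusters of size $l\geq2$ obeys
\begin{equation}\label{e:BD}
  \dot n_l=J_{l-1}-J_l,\qquad J_l:=J_l^+-J_l^-,\qquad
  J_l^+:=a_ln_1n_l,\qquad J_l^-:=b_{l+1}n_{l+1},
\end{equation}
and $n_1$ is fixed by the requirement that the state stays in
\[
  \cM:=\Big\{n\in[0,\infty)^{\N}:\ \sum_{l\ge1}l\,n_l=\varrho_0\Big\}.
\]
Throughout, the rates are
\[
  a_l:=l^\alpha,\qquad b_l:=l^\alpha(z_s+ql^{-\gamma}),\qquad
  \text{where }\alpha\in[0,1),\ \gamma\in(0,1),\ z_s,q>0 .
\]
The critical equilibrium $\omega$ is given by $\omega_1=z_s$ and
$b_{l+1}\omega_{l+1}=a_lz_s\omega_l$. Its mass $\varrho_s:=\sum_l l\omega_l$ is
finite, see~\eqref{e:omega} below. We consider the case of positive excess mass
$\bar\varrho:=\varrho_0-\varrho_s>0$, in which the excess escapes to ever larger
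clusters~\cite{BCP}.

\subsection{Gradient flow structure}
By the construction of Mielke~\cite{Mielke} (see also Maas~\cite{Maas}),
equation~\eqref{e:BD} is a gradient flow of the free energy
\[
  \cF(n):=\sum_{l\ge1}\omega_l\,\psi\Big(\frac{n_l}{\omega_l}\Big),
  \qquad \psi(a):=a\log a-a+1 .
\]
The mobility of the $l$-th reaction is the logarithmic mean
\[
  m_l:=\int_0^1(J_l^+)^s(J_l^-)^{1-s}\dd s .
\]
It lies between $J_l^+$ and $J_l^-$, and $J_l=m_l\log(J_l^+/J_l^-)$ if both are
positive. A covector $\phi$ drives the flux $m_l\nabla_l\phi$ from size $l$ to
size $l+1$, where $\nabla_l\phi:=\phi_{l+1}-\phi_l-\phi_1$. The choice
$\phi=-D\cF(n)$ gives back $J_l$. The action and the dissipation are
\[
  \cA(n,\phi):=\sum_{l\ge1}m_l|\nabla_l\phi|^2,\qquad
  \cD(n):=\sum_{l\ge1}J_l\log\frac{J_l^+}{J_l^-}.
\]
A summand of $\cD$ is $0$ if both $J_l^\pm$ vanish and $+\infty$ if exactly one
of them does.

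\subsection{The macroscopic limit}
Penrose~\cite{Penrose} showed by formal asymptotics that the large clusters
follow the coarsening model of Lifshitz, Slyozov~\cite{LS} and
Wagner~\cite{Wagner}. This LSW equation reads
\begin{equation}\label{e:LSW}
  \partial_t\nu_t+\partial_\lambda\big(\lambda^\alpha(u(\nu_t)-q\lambda^{-\gamma})\nu_t\big)=0,
  \qquad u(\nu):=\frac{q\int\lambda^{\alpha-\gamma}\dd\nu}{N(\nu)},
\end{equation}
with $N(\nu):=\int\lambda^\alpha\dd\nu$. Its state space $M$ consists of the
nonnegative Radon measures on $\R_+:=(0,\infty)$ with
$\int\lambda\dd\nu=\bar\varrho$. Its energy, action and dissipation are
\begin{gather*}
  E(\nu):=\frac{q}{1-\gamma}\int\lambda^{1-\gamma}\dd\nu,\qquad
  A(\nu,w):=\int\lambda^\alpha|w|^2\dd\nu,\\
  D(\nu):=A\big(\nu,u(\nu)-q\lambda^{-\gamma}\big).
\end{gather*}
We use $u(\nu)$ and $D(\nu)$ only when
$\int(\lambda^\alpha+\lambda^{\alpha-2\gamma})\dd\nu<\infty$.

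\subsection{Passage to the limit}
Niethammer~\cite{Nie} made the limit rigorous for solutions of~\eqref{e:BD}.
Schlichting~\cite[Theorem~2.2]{Sch} extended it to curves of finite action for
$\alpha\ge1-3\gamma$, in the spirit of Sandier and Serfaty~\cite{SS}. His proof is
the only one of this extension that we know. It uses a second-order expansion of
$\omega_l$, an expansion of $\cF$, interpolated flux bounds, a tightness lemma and
a bootstrap for moments~\cite[Lemmas~4.1, 4.2, 4.4, 4.5 and~3.2]{Sch}. It also
takes two Csisz\'ar--Pinsker inequalities and the analysis of the monomer
concentration from~\cite[Lemmas~2.1, 2.2 and~2.6]{Nie}.

We keep the scheme of these two papers: first compactness and tightness, then the
identification of the fluxes. The ingredients just listed are replaced by four
short observations, and no result of either paper is used.
\begin{enumerate}[(i)]
\item All that is needed about $\cF$ follows from Young's inequality for $\psi$
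  and the leading order of $\log\omega_l$.
\item One estimate for Lipschitz test functions gives both equicontinuity in time
  and tightness.
\item The bound $|m_l-J_l^+|\le|J_l|$ lets the dissipation control the distance
  between the discrete mobility and $\lambda^\alpha\nu$. Action and dissipation
  then become squared $L^2$-norms with respect to one convergent family of measures.
\item The moment $N(\nu_t)$ need only be finite for almost every $t$, which is
  immediate. Its integrability in time, the source of the condition
  $\alpha\ge1-3\gamma$ in~\cite{Sch}, is avoided by differentiating the square
  root of a regularized moment.
\end{enumerate}
The use of Young's inequality in (i) is the usual route to weighted Pinsker
inequalities, cf.~\cite{BV}. The compactness lemma used in (iii) is standard,
cf.~\cite[Theorem~5.4.4]{AGS}; we include its proof. The rearrangement of $J_l$
that identifies the monomer concentration goes back to~\cite{Penrose,Nie}, see
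also the survey~\cite{HY}.

One clause of \cite[Theorem~2.2]{Sch} cannot be proved. It states that the
rescaled monomer concentration converges to $u(\nu_t)$ along all curves of finite
action, and it already fails for curves that are constant in time. We prove the
convergence in general and identify the limit in the cases needed for the
convergence of solutions.

\subsection*{Outline}
Section~\ref{S:main} introduces the scaling and states the results.
Section~\ref{S:LSW} contains two lemmas on the limiting structure, and
Section~\ref{S:proof} carries out the limit. The counterexample is constructed in
Appendix~\ref{S:example}.

\section{Main results}\label{S:main}

\subsection{Scaling}
We use the scaling of~\cite{Nie,Sch}. Fix $x\in(0,1)$ and let
$l_0:=\lfloor\eps^{-x}\rfloor$ for $\eps\in(0,1]$, so that $l_0\to\infty$ and
$\eps l_0\to0$ as $\eps\to0$. To a state $n$ and a covector $\phi$ we associate
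\[
  \nu^\eps:=\frac1\eps\sum_{l\ge l_0}n_l\,\delta_{\eps l},\qquad
  h^\eps:=\frac{n_1-z_s}{\eps^\gamma},\qquad
  w^\eps(\eps l):=\frac{z_s}{\eps^\gamma}\nabla_l\phi .
\]
The rescaled functionals are
\[
  \cF^\eps:=\frac{z_s}{\eps^\gamma}\cF,\qquad
  \cA^\eps:=\frac{z_s}{\eps^{1-\alpha+2\gamma}}\cA,\qquad
  \cD^\eps:=\frac{z_s}{\eps^{1-\alpha+2\gamma}}\cD .
\]
The subscript $\mac$ restricts the defining sum to $l\ge l_0$, which can only
decrease it. Time is measured in units of $\eps^{-(1-\alpha+\gamma)}$.

\begin{definition}[Curves of finite action]
We write $(n^\eps,w^\eps)\in\cCE_T^\eps$ if $n^\eps:[0,T]\to\cM$ has absolutely
continuous components, $w^\eps$ is measurable in time, and for a.e.\ $t$
\begin{equation}\label{e:CEeps}
  \dot n_l^\eps=\frac{m_{l-1}\,w^\eps_t(\eps(l-1))-m_l\,w^\eps_t(\eps l)}{z_s\,\eps^{1-\alpha}},
  \qquad l\ge2 .
\end{equation}
A family of such curves has \emph{uniformly finite action} if, with $C_0$
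independent of $\eps$,
\begin{equation}\label{e:bound}
  \sup_{t\in[0,T]}\cF^\eps(n^\eps(t))
  +\int_0^T\big(\cA^\eps(n^\eps(t),w^\eps_t)+\cD^\eps(n^\eps(t))\big)\dd t\le C_0 .
\end{equation}
We write $(\nu,w)\in\CE_T$ if $\nu:[0,T]\to M$ is weakly$^*$ continuous in
$C_c^0(\R_+)^*$, $\int_0^TA(\nu_t,w_t)\dd t<\infty$, and
$\partial_t\nu_t+\partial_\lambda(\lambda^\alpha w_t\nu_t)=0$ in distributions on
$(0,T)\times\R_+$.
\end{definition}

The field belonging to $\phi=-D\cF(n)$ is
\[
  v^\eps(\eps l):=\frac{z_s}{\eps^\gamma}\log\frac{J_l^+}{J_l^-}
  \qquad(\text{and }v^\eps(\eps l):=0\text{ if }m_l=0).
\]
For $w^\eps=v^\eps$, equation~\eqref{e:CEeps} is the Becker--D\"oring equation in
the new time scale.

\subsection{Convergence of the gradient structures}

\begin{theorem}[Convergence of curves of finite action]\label{thm:main}
Let $\alpha\in[0,1)$ and $\gamma\in(0,1)$. Let $(n^\eps,w^\eps)\in\cCE^\eps_T$ have
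uniformly finite action and satisfy
\begin{equation}\label{e:tight0}
  \lim_{R\to\infty}\ \sup_\eps\int_R^\infty\lambda\dd\nu_0^\eps=0 .
\end{equation}
Then every sequence $\eps\to0$ has a subsequence along which the following holds
for some $(\nu,w)\in\CE_T$ and $h\in L^2((0,T))$.
\begin{enumerate}[(i)]
\item The curves, the fluxes and the monomer concentrations converge:
\begin{align}
  \nu_t^\eps&\wsto\nu_t &&\text{in }C_c^0(\R_+)^*\text{ for all }t\in[0,T],\label{e:conv:nu}\\
  w^\eps_t\nu^\eps_t\dd t&\wsto w_t\nu_t\dd t &&\text{in }C_c^0([0,T]\times\R_+)^*,\label{e:conv:w}\\
  h^\eps&\rightharpoonup h &&\text{in }L^2((0,T)).\label{e:conv:h}
\end{align}
\item For a.e.\ $t$ one has
$\int(\lambda^\alpha+\lambda^{\alpha-2\gamma})\dd\nu_t<\infty$, and $w_t$ satisfies
the constraint $\int\lambda^\alpha w_t\dd\nu_t=0$. The function $u(t):=u(\nu_t)$
belongs to $L^2((0,T))$.
\item Energy, action and dissipation obey the lower bounds
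\begin{align}
  \liminf_{\eps\to0}\cF^\eps_\mac(n^\eps(t))&\ge E(\nu_t)
     \qquad\text{for all }t\in[0,T],\label{e:inf:F}\\
  \liminf_{\eps\to0}\int_0^T\cA^\eps_\mac(n^\eps(t),w_t^\eps)\dd t
     &\ge\int_0^TA(\nu_t,w_t)\dd t,\label{e:inf:A}\\
  \liminf_{\eps\to0}\int_0^T\cD^\eps_\mac(n^\eps(t))\dd t
     &\ge\int_0^T\big(D(\nu_t)+N(\nu_t)(h-u)^2\big)\dd t.\label{e:inf:D}
\end{align}
\item If $w^\eps=v^\eps$, then $h=u$ a.e.\ and $\nu$ solves~\eqref{e:LSW}.
\end{enumerate}
\end{theorem}

\begin{remark}
The uniformity in~\eqref{e:bound} and the passage to a subsequence are implicit in
the statement of~\cite[Theorem~2.2]{Sch} and are used in its proof. That theorem
assumes in addition $\alpha\ge1-3\gamma$ and $x<\frac12$, and it does not contain
the last term in~\eqref{e:inf:D}. Its only conclusion not contained in (i)--(iii)
is that $h=u$ holds without further hypotheses.
\end{remark}

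\begin{proposition}[The identity $h=u$ can fail]\label{prop:example}
For all $\alpha\in[0,1)$ and $\gamma\in(0,1)$ there are curves, constant in time,
that satisfy the hypotheses of Theorem~\ref{thm:main} as well as
$\cF(n^\eps)\le\eps^\gamma$, and for which $h=0<u$.
\end{proposition}

In~\cite[Corollary~2.3]{Sch} the theorem is applied to the De Giorgi functionals
\begin{align*}
  \cJ^\eps(n^\eps)&:=\cF^\eps(n^\eps(T))-\cF^\eps(n^\eps(0))
     +\frac12\int_0^T\big(\cA^\eps(n^\eps,w^\eps)+\cD^\eps(n^\eps)\big)\dd t,\\
  J(\nu)&:=E(\nu_T)-E(\nu_0)+\frac12\int_0^T\big(A(\nu_t,w_t)+D(\nu_t)\big)\dd t .
\end{align*}
This application is not affected by the example, and it restores the identity.

\begin{corollary}[Convergence of curves of maximal slope]\label{cor:slope}
In the situation of Theorem~\ref{thm:main} suppose that
$\cF^\eps(n^\eps(0))\to E(\nu_0)$. Then
\begin{gather}
  \liminf_{\eps\to0}\cJ^\eps(n^\eps)\ge J(\nu)+\frac12\int_0^TN(\nu_t)(h-u)^2\dd t,
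     \label{e:inf:J}\\
  J(\nu)=\frac12\int_0^TA\big(\nu_t,w_t-u(t)+q\lambda^{-\gamma}\big)\dd t\ge0 .
     \label{e:J}
\end{gather}
In particular, if $\cJ^\eps(n^\eps)\to0$, then $h=u$ a.e.\ and $\nu$
solves~\eqref{e:LSW}.
\end{corollary}

\section{The LSW equation and its gradient structure}\label{S:LSW}

With respect to the weight $\lambda^\alpha\nu$, the number $u(\nu)$ is the mean of
$q\lambda^{-\gamma}$, and $D(\nu)$ is its unnormalized variance.

\begin{lemma}[Splitting of the dissipation]\label{lem:variance}
Let $\nu\in M$ and $h\in\R$ satisfy $A(\nu,h-q\lambda^{-\gamma})<\infty$. Then
$\int(\lambda^\alpha+\lambda^{\alpha-2\gamma})\dd\nu<\infty$ and
\[
  A(\nu,h-q\lambda^{-\gamma})=D(\nu)+N(\nu)\,(h-u(\nu))^2 .
\]
\end{lemma}

\begin{proof}
On some interval $(0,r)$ we have
$|h-q\lambda^{-\gamma}|\ge\frac q2\lambda^{-\gamma}\ge1$, and on $[r,\infty)$ we
have $\lambda^\alpha+\lambda^{\alpha-2\gamma}\le C\lambda$. So both moments are
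finite. The identity holds because $u(\nu)-q\lambda^{-\gamma}$ is orthogonal to
the constants in $L^2(\lambda^\alpha\nu)$.
\end{proof}

Let $(\nu,w)\in\CE_T$. For $\zeta\in C_c^1(\R_+)$ and $0\le t_1\le t_2\le T$, the
continuity equation gives
\begin{equation}\label{e:CE}
  \int\zeta\dd\nu_{t_2}-\int\zeta\dd\nu_{t_1}
  =\int_{t_1}^{t_2}\!\!\int\zeta'\lambda^\alpha w_t\dd\nu_t\dd t .
\end{equation}
This extends to all $\zeta\in C^1([0,\infty))$ with $\zeta(0)=0$ and
$|\zeta'|\le C\min\{1,\lambda\}$. Indeed, multiply $\zeta$ by cut-off functions
$\chi_j$ that equal $1$ on $[1/j,j]$ and satisfy $|\lambda\chi_j'|\le C$. The bound
on the derivative is preserved, and dominated convergence applies because
$\int\min\{1,\lambda\}\lambda^\alpha|w_t|\dd\nu_t\le(\bar\varrho A(\nu_t,w_t))^{1/2}$.

\begin{lemma}[Conservation of mass implies the constraint]\label{lem:constraint}
Let $(\nu,w)\in\CE_T$ with $N(\nu_t)<\infty$ for a.e.\ $t$. Then
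$g(t):=\int\lambda^\alpha w_t\dd\nu_t=0$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
For $\delta>0$ let
$\zeta_\delta(\lambda):=\lambda-\delta^{1-\alpha}\lambda(\lambda+\delta)^{\alpha-1}$.
With $s=\lambda/\delta$ we have $\zeta_\delta'=1-(1+\alpha s)(1+s)^{\alpha-2}$.
Hence $\zeta_\delta'\to1$ pointwise as $\delta\to0$, and
\[
  0\le\zeta_\delta'\le1-(1+s)^{-2}\le\min\Big\{1,\frac{2\lambda}{\lambda+\delta}\Big\}.
\]
Set
\[
  N_\delta(t):=\int\lambda(\lambda+\delta)^{\alpha-1}\dd\nu_t\in(0,\delta^{\alpha-1}\bar\varrho],
  \qquad g_\delta(t):=\int\zeta_\delta'\lambda^\alpha w_t\dd\nu_t .
\]
Since $(\zeta_\delta')^2\lambda^\alpha\le2\lambda(\lambda+\delta)^{\alpha-1}$, the
Cauchy--Schwarz inequality gives $g_\delta^2\le2N_\delta A(\nu_t,w_t)$. As
$\int\zeta_\delta\dd\nu_t=\bar\varrho-\delta^{1-\alpha}N_\delta(t)$,
equation~\eqref{e:CE} shows that $N_\delta$ is absolutely continuous with
$\delta^{1-\alpha}\dot N_\delta=-g_\delta$. Therefore
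\[
  \bigg|\int_{t_1}^{t_2}\frac{g_\delta}{\sqrt{N_\delta}}\dd t\bigg|
  =2\delta^{1-\alpha}\Big|\sqrt{N_\delta(t_2)}-\sqrt{N_\delta(t_1)}\Big|
  \le2\sqrt{\bar\varrho\,\delta^{1-\alpha}} .
\]
The integrand is dominated by $(2A(\nu_t,w_t))^{1/2}$. It converges to
$g(t)/\sqrt{N(\nu_t)}$ whenever $N(\nu_t)$ and $A(\nu_t,w_t)$ are finite. So this
limit has zero integral over every interval, and $g=0$ a.e.
\end{proof}

\section{Proof of main results}\label{S:proof}

In this section $\eps$ is small, in particular $l_0\ge2$. The constants $C,c>0$
do not depend on $\eps$ or $t$.

\subsection{A priori estimates}
Let $\beta:=\frac{q}{z_s(1-\gamma)}$. As $l\to\infty$,
\[
  \log\frac{\omega_l}{\omega_{l+1}}
  =\alpha\log\Big(1+\frac1l\Big)+\log\Big(1+\frac{q}{z_s(l+1)^\gamma}\Big)
  \sim\frac q{z_s}l^{-\gamma},
\]
and summation gives
\begin{equation}\label{e:omega}
  -\log\omega_l\sim\beta l^{1-\gamma}.
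\end{equation}
Thus, for every $\theta<1$, the sequence $\omega_l\exp(\theta\beta l^{1-\gamma})$
decays faster than any power of $l$.

\begin{lemma}[States of bounded energy]\label{lem:static}
Let $n\in\cM$ with $\cF^\eps(n)\le C_0$, and let $\theta\in(0,1)$. Then
\begin{gather}
  \theta E(\nu^\eps)\le\cF^\eps_\mac(n)+C_\theta\,\eps,\label{e:energy}\\
  |n_1-z_s|+\Big|\int\lambda\dd\nu^\eps-\bar\varrho\Big|
  \le C\big((\eps l_0)^\gamma+l_0^{-\gamma}\big).\label{e:mass}
\end{gather}
\end{lemma}

\begin{proof}
The Legendre transform of $\psi$ is $e^s-1$, so
\begin{equation}\label{e:Young}
  s\,n_l\le\omega_l\psi(n_l/\omega_l)+\omega_l(e^s-1)\qquad\text{for all }s\in\R .
\end{equation}
Take $s=\theta\beta l^{1-\gamma}$, sum over $l\ge l_0$ and multiply by
$z_s\eps^{-\gamma}$. The left side becomes $\theta E(\nu^\eps)$. The sum of the last
terms is smaller than any power of $l_0^{-1}$, hence of $\eps$. This
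proves~\eqref{e:energy}.

For $l<l_0$ take $s=\pm\frac\beta2l_0^{-\gamma}l$ with the sign of $n_l-\omega_l$,
so that $|s|\le\frac\beta2l^{1-\gamma}$. Subtract $s\omega_l$ from both sides
of~\eqref{e:Young} and use $e^s-1-s\le s^2e^{|s|}$. Summation yields
\[
  \frac\beta2\,l_0^{-\gamma}\sum_{l<l_0}l\,|n_l-\omega_l|
  \le\cF(n)+Cl_0^{-2\gamma}\sum_{l\ge1}l^2\omega_le^{\beta l^{1-\gamma}/2}
  \le C\big(\eps^\gamma+l_0^{-2\gamma}\big).
\]
This implies~\eqref{e:mass}, because
$\int\lambda\dd\nu^\eps-\bar\varrho=\sum_{l<l_0}l(\omega_l-n_l)+\sum_{l\ge l_0}l\omega_l$.
\end{proof}

\begin{lemma}[Compactness in $L^2$ with varying weights]\label{lem:L2}
Let $\sigma^\eps\wsto\sigma$ be a convergent sequence of nonnegative Radon measures
on $X:=[0,T]\times\R_+$, and let $\|f^\eps\|_{L^2(\sigma^\eps)}\le C$. Then, along a
subsequence, $f^\eps\sigma^\eps\wsto f\sigma$ for some $f$ with
$\|f\|_{L^2(\sigma)}\le\liminf\|f^\eps\|_{L^2(\sigma^\eps)}$.
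\end{lemma}

\begin{proof}
For $\zeta\in C_c^0(X)$ we have
$|\int\zeta f^\eps\dd\sigma^\eps|\le\|f^\eps\|_{L^2(\sigma^\eps)}\|\zeta\|_{L^2(\sigma^\eps)}$.
So the measures $f^\eps\sigma^\eps$ are locally bounded, and a subsequence has a
weak$^*$ limit $\mu$. It satisfies
$|\int\zeta\dd\mu|\le\|\zeta\|_{L^2(\sigma)}\liminf\|f^\eps\|_{L^2(\sigma^\eps)}$.
The Riesz representation theorem in $L^2(\sigma)$ provides $f$.
\end{proof}

\subsection{Passage to the limit: Proof of Theorem~\ref{thm:main}}
We drop the superscript on $n^\eps_l$ and introduce the mobility measure
\[
  \sigma^\eps_t:=\frac{1}{z_s\eps^{1-\alpha}}\sum_{l\ge l_0}m_l\,\delta_{\eps l}.
\]
For a.e.\ $t$ the dissipation is finite. For such $t$ the definitions give
$J_l=z_s^{-1}\eps^\gamma m_lv^\eps_t(\eps l)$ and
\begin{equation}\label{e:norms}
  \cA^\eps_\mac=\int|w_t^\eps|^2\dd\sigma_t^\eps,\qquad
  \cD^\eps_\mac=\int|v_t^\eps|^2\dd\sigma_t^\eps .
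\end{equation}
Moreover, $m_l\le J_l^++J_l^-\le C(l^\alpha n_l+(l+1)^\alpha n_{l+1})$ and
$\sum_lln_l=\varrho_0$ imply
\begin{equation}\label{e:sigma}
  \sigma_t^\eps([r,\infty))\le Cr^{\alpha-1}\qquad\text{for all }r>0 .
\end{equation}

\smallskip
\emph{Step 1: Convergence of $\nu^\eps$.}
Let $\zeta$ be Lipschitz with compact support in $[r,\infty)$, and let
$\eps l_0\le r/2$. Summing~\eqref{e:CEeps} by parts, we get
\begin{equation}\label{e:weak}
  \frac{\dd}{\dd t}\int\zeta\dd\nu^\eps_t
  =\int\frac{\zeta(\lambda+\eps)-\zeta(\lambda)}{\eps}\,w_t^\eps\dd\sigma^\eps_t .
\end{equation}
The difference quotient is supported in $[r/2,\infty)$. By the Cauchy--Schwarz
inequality, \eqref{e:bound}, \eqref{e:norms} and~\eqref{e:sigma},
\begin{equation}\label{e:holder}
  \Big|\int\zeta\dd\nu^\eps_{t_2}-\int\zeta\dd\nu^\eps_{t_1}\Big|
  \le C\operatorname{Lip}(\zeta)\,r^{-\frac{1-\alpha}2}\,|t_2-t_1|^{\frac12}.
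\end{equation}
Apply this to $\zeta=\min\{(\lambda-R)_+,(S-\lambda)_+\}$ with $R\ge2$ and let
$S\to\infty$. This controls the large sizes, while~\eqref{e:energy} controls the
small ones:
\[
  \frac12\int_{2R}^\infty\lambda\dd\nu_t^\eps\le\int(\lambda-R)_+\dd\nu_t^\eps
  \le\int_R^\infty\lambda\dd\nu_0^\eps+CR^{-\frac{1-\alpha}2},
  \qquad\int_0^r\lambda\dd\nu_t^\eps\le Cr^\gamma .
\]
By~\eqref{e:tight0}, the measures $\lambda\nu_t^\eps$ are therefore tight in $\R_+$,
uniformly in $t$ and $\eps$. By~\eqref{e:mass}, their masses tend to
$\bar\varrho>0$ uniformly in $t$. Hence there is $\zeta_0\in C_c^1(\R_+;[0,1])$ with
\begin{equation}\label{e:lower}
  \int\zeta_0\lambda^\alpha\dd\nu_t^\eps\ge c\qquad\text{for all }t\in[0,T].
\end{equation}
By~\eqref{e:holder} and the Arzel\`a--Ascoli theorem, applied to a countable dense
set of test functions, a subsequence satisfies~\eqref{e:conv:nu} with a weakly$^*$
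continuous limit. Tightness gives $\nu_t\in M$, and~\eqref{e:lower} gives
$N(\nu_t)\ge c$. Since $E$ is weakly$^*$ lower semicontinuous, \eqref{e:inf:F}
follows from~\eqref{e:energy} on letting $\theta\to1$.

\smallskip
\emph{Step 2: Convergence of the fluxes.}
Since $m_l$ lies between $J_l^+$ and $J_l^-$, we have $|m_l-J_l^+|\le|J_l|$. In
rescaled form this is the inequality of measures
\begin{equation}\label{e:compare}
  \Big|\sigma_t^\eps-\frac{n_1(t)}{z_s}\lambda^\alpha\nu_t^\eps\Big|
  \le\frac{\eps^\gamma}{z_s}\,|v^\eps_t|\,\sigma_t^\eps .
\end{equation}
By the Cauchy--Schwarz inequality, the right side has mass $O(\eps^\gamma)$ on
compact subsets of $X$, and the same is true after multiplication by $|w^\eps|$.
Also $n_1\to z_s$ uniformly in $t$, by~\eqref{e:mass}. Thus
$\sigma_t^\eps\dd t\wsto\lambda^\alpha\nu_t\dd t$. Along a further subsequence,
Lemma~\ref{lem:L2} and~\eqref{e:norms} yield $w$ and $v$ with
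\[
  w^\eps_t\sigma^\eps_t\dd t\wsto w_t\lambda^\alpha\nu_t\dd t,\qquad
  v^\eps_t\sigma^\eps_t\dd t\wsto v_t\lambda^\alpha\nu_t\dd t,
\]
such that~\eqref{e:inf:A} holds and
\begin{equation}\label{e:inf:v}
  \int_0^TA(\nu_t,v_t)\dd t\le\liminf_{\eps\to0}\int_0^T\cD^\eps_\mac\dd t\le C_0 .
\end{equation}
Multiplying~\eqref{e:compare} by $|w^\eps|$, we see that
$\lambda^\alpha w^\eps_t\nu^\eps_t\dd t$ has the same limit as
$w^\eps_t\sigma^\eps_t\dd t$. This is~\eqref{e:conv:w}. For $\zeta\in C_c^1(\R_+)$ the
difference quotient in~\eqref{e:weak} converges uniformly to $\zeta'$, with support
in a fixed compact set. So~\eqref{e:weak} passes to the limit in distributions on
$(0,T)$, and $(\nu,w)\in\CE_T$.

\smallskip
\emph{Step 3: Convergence of the monomer concentration.}
With $\lambda=\eps l$ we write
\[
  J_l=\eps^{\gamma-\alpha}\lambda^\alpha(h^\eps-q\lambda^{-\gamma})\,n_l
      +b_ln_l-b_{l+1}n_{l+1}.
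\]
Let $\zeta\in C_c^1(\R_+)$. We multiply by $\eps^{\alpha-1-\gamma}\zeta(\eps l)$ and
sum over $l$. The last two terms contribute
$\eps^{\alpha-1-\gamma}\sum_l(\zeta(\eps l)-\zeta(\eps l-\eps))b_ln_l$. Only sizes
$l\ge c/\eps$ occur in this sum, and for them $b_l\le C\eps^{1-\alpha}l$. Hence the
contribution is $O(\eps^{1-\gamma})$, and uniformly for a.e.\ $t$
\begin{equation}\label{e:monomer}
  \int\zeta v^\eps_t\dd\sigma_t^\eps
  =\int\zeta\lambda^\alpha\big(h^\eps(t)-q\lambda^{-\gamma}\big)\dd\nu_t^\eps
   +O(\eps^{1-\gamma}).
\end{equation}
For $\zeta=\zeta_0$, the bounds~\eqref{e:lower} and~\eqref{e:sigma} give
$|h^\eps|\le C(1+(\cD^\eps_\mac)^{1/2})$. So $h^\eps$ is bounded in $L^2((0,T))$,
and~\eqref{e:conv:h} holds along a further subsequence. For any $\zeta$, the factor
$\int\zeta\lambda^\alpha\dd\nu^\eps_t$ in front of $h^\eps$ converges pointwise and
boundedly, hence strongly in $L^2((0,T))$. We may therefore pass to the limit
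in~\eqref{e:monomer} against continuous functions of $t$, and obtain
\begin{equation}\label{e:v}
  v_t(\lambda)=h(t)-q\lambda^{-\gamma}\qquad\nu_t\dd t\text{-a.e.}
\end{equation}

\smallskip
\emph{Step 4: The dissipation and the constraint.}
By~\eqref{e:inf:v} and~\eqref{e:v}, Lemma~\ref{lem:variance} applies for a.e.\ $t$.
It gives the finiteness of the moments in (ii) and turns~\eqref{e:inf:v}
into~\eqref{e:inf:D}. Since $N(\nu_t)\ge c$, it follows that $h-u$, and hence $u$,
lies in $L^2((0,T))$. Lemma~\ref{lem:constraint} gives
$\int\lambda^\alpha w_t\dd\nu_t=0$ for a.e.\ $t$. This proves (i)--(iii).

Finally, if $w^\eps=v^\eps$, then $w_t=h(t)-q\lambda^{-\gamma}$ by~\eqref{e:v}. The
constraint then reads $N(\nu_t)(h(t)-u(t))=0$, and the continuity equation
becomes~\eqref{e:LSW}. This proves (iv). \qed

\subsection{Curves of maximal slope: Proof of Corollary~\ref{cor:slope}}
Estimate~\eqref{e:inf:J} is obtained by adding up
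\eqref{e:inf:F}--\eqref{e:inf:D}. For~\eqref{e:J}, let $k>0$ and
$e_k(\lambda):=\int_0^\lambda\min\{k,qs^{-\gamma}\}\dd s$. The function
$k\lambda-e_k$ is admissible in~\eqref{e:CE}. The mass is constant, and the
constraint allows us to add any function of $t$ to $e_k'$. Hence
\[
  \int e_k\dd\nu_T-\int e_k\dd\nu_0
  =\int_0^T\!\!\int\big(\min\{k,q\lambda^{-\gamma}\}-\min\{k,u(t)\}\big)
    \lambda^\alpha w_t\dd\nu_t\dd t .
\]
The integrand is dominated by $\lambda^\alpha|q\lambda^{-\gamma}-u(t)|\,|w_t|$,
which is integrable by~\eqref{e:inf:A} and~\eqref{e:inf:D}. Letting $k\to\infty$,
we find
\[
  E(\nu_T)-E(\nu_0)
  =-\int_0^T\!\!\int\lambda^\alpha\big(u(t)-q\lambda^{-\gamma}\big)w_t\dd\nu_t\dd t ,
\]
and completing the square gives~\eqref{e:J}. If $\cJ^\eps(n^\eps)\to0$, both
nonnegative terms on the right of~\eqref{e:inf:J} vanish. Thus $h=u$ and
$w=u-q\lambda^{-\gamma}$. \qed

\appendix

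\section{Proof of Proposition~\ref{prop:example}}\label{S:example}

We add the excess mass to the critical equilibrium without changing the monomer
density. Let $\eta:=\eps/K$, with $K\ge1$ to be chosen, and set
\[
  n^\eps:=\omega+p,\qquad p_1:=0,\qquad
  p_l:=c_\eta\,\eta^4l^2e^{-\eta l}\quad(l\ge2).
\]
Here $c_\eta$ is determined by $\sum_llp_l=\bar\varrho$. It is bounded, since
$c_\eta\to\bar\varrho/6$ as $\eta\to0$. With $w^\eps=0$, the constant curve
$n^\eps$ belongs to $\cCE_T^\eps$ and has zero action. Below we use
$\sum_ll^\kappa e^{-\eta l}\le C_\kappa\eta^{-1-\kappa}$ for $\kappa\ge0$, and the
constants do not depend on $K$.

\emph{Energy.} By $\omega_l\log(1+p_l/\omega_l)\le p_l$, $n_l\le\varrho_0$
and~\eqref{e:omega},
\[
  \cF(n^\eps)=\sum_l\Big(n_l\log\frac{n_l}{\omega_l}-p_l\Big)
  \le\sum_lp_l\log\frac{\varrho_0}{\omega_l}
  \le C\sum_ll^{1-\gamma}p_l\le C\eta^\gamma .
\]
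We fix $K$ so large that the right side is at most $\eps^\gamma$.

\emph{Dissipation.} The $l$-th summand of $\cD$ is at most
$J_l^2/\min\{J_l^+,J_l^-\}$. Since $n_1=z_s$, we have
$J_l=z_sa_lp_l-b_{l+1}p_{l+1}$. For $l=1$ the summand is therefore $O(\eta^8)$. For
$l\ge2$ the ratio
\[
  \frac{b_{l+1}p_{l+1}}{z_sa_lp_l}
  =\Big(1+\frac1l\Big)^{2+\alpha}\Big(1+\frac{q}{z_s(l+1)^\gamma}\Big)e^{-\eta}
\]
is at least $e^{-1}$ and equals $1+O(l^{-\gamma}+\eta)$. Consequently
\[
  \cD(n^\eps)\le C\eta^8+C\sum_ll^\alpha p_l\,(l^{-2\gamma}+\eta^2)
  \le C\eta^{1-\alpha+2\gamma},
\]
and~\eqref{e:bound} holds.

\emph{Tightness.} We have
$\int_R^\infty\lambda\dd\nu^\eps\le\frac\eps R\sum_ll^2n_l\le CK/R$, which
gives~\eqref{e:tight0}.

Thus Theorem~\ref{thm:main} applies. Here $h^\eps=0$ for all $\eps$, so $h=0$. On
the other hand, $u(\nu_t)>0$ for a.e.\ $t$, because $\nu_t\ne0$ and
$N(\nu_t)<\infty$. \qed

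\end{document}
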